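\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}

\title{Strong indivisibility beyond graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a relational structure \emph{strongly indivisible} if, however it is split into two pieces, one piece is isomorphic to the whole. Cameron (1997) found that only three countably infinite graphs have this property. We study the classification problem in arbitrary arity. We prove that a countable $\omega$-categorical structure is strongly indivisible if and only if any two nontrivial $1$-types over disjoint finite sets have a common realization. The same criterion, with orbits in place of types, holds whenever algebraic closure is uniformly locally finite. In contrast, the strongly indivisible $3$-uniform hypergraphs admit no classification of Cameron's kind: their isomorphism relation is Borel complete, and they form a class that is neither analytic nor coanalytic. We also obtain a computable hypergraph whose failure to be strongly indivisible is not witnessed by any hyperarithmetic partition.
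\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The infinite pigeonhole principle extends to relational structures in two ways. A structure $M$ is \textit{indivisible} if, whenever $M = X_0 \sqcup X_1$, one of the pieces contains a copy of $M$. It is \textit{strongly indivisible}, or has the \textit{pigeonhole property}, if one of the pieces is itself a copy of $M$. Indivisible structures are plentiful, and Gill \cite{Gill} has studied the computational problems they give rise to. Strongly indivisible structures have been regarded as very rare (see, for example, the introduction of Meir \cite{Meir}), and a series of classification theorems supports this view.

The first is due to Cameron \cite{Cam}: the countably infinite strongly indivisible graphs are the complete graph, the edgeless graph and the random graph. Bonato, Cameron and Deli\'{c} \cite{BCD} treated tournaments and orders, where the ordinals $\omega^\alpha$ and their reverses appear. Diestel, Leader, Scott and Thomass\'{e} \cite{DLST} completed the list for oriented graphs, and in doing so discovered the random acyclic oriented graph. In higher arity, Bonato and Deli\'{c} \cite{BD} obtained examples, including the random hypergraphs, as Fra\"{i}ss\'{e} limits of parametric classes. Necessary conditions for homogeneous structures were given by Meir \cite{Meir} and by Sullivan and Winkel \cite{SW}, who show in particular that a strongly indivisible Fra\"{i}ss\'{e} limit has strong amalgamation.

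Dzhafarov, Solomon and Volpi \cite{DSV} began the study of the effective content of these results. They showed that Cameron's theorem is provable in $\mathsf{ACA}_0$, and that it becomes effective after a change of computable presentation. Behind their analysis lies a collapse in complexity. The definition of strong indivisibility is $\Pi^1_2$, but for graphs it is equivalent to an arithmetical condition. Moreover, when it fails for a computable graph, $\emptyset'$ computes a partition witnessing the failure.

We ask how much of this picture belongs to strong indivisibility and how much belongs to graphs. The answer has two parts. The characterization by an extension property holds in every arity, for a class that includes all $\omega$-categorical structures. The short list and the low complexity both fail as soon as there is one symmetric ternary relation.

In Section \ref{sec:extension}, we formulate the \textit{disjoint extension property}: for disjoint finite sets $A$ and $B$, each orbit of the stabilizer of $A$ outside $A$ meets each orbit of the stabilizer of $B$ outside $B$. The familiar argument for the random graph shows that this property implies strong indivisibility.

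In Section \ref{sec:bounded}, we prove the converse for every countable structure whose algebraic closure is uniformly locally finite. This covers all $\omega$-categorical structures and all structures without algebraicity, whatever their Scott rank. No homogeneity or model completeness is assumed. Thus, on this class, strong indivisibility depends only on the action of the automorphism group, and not on the choice of basic relations.

In Section \ref{sec:coding}, we code arbitrary graphs into $3$-uniform hypergraphs with the disjoint extension property. It follows that classifying strongly indivisible hypergraphs up to isomorphism is as hard as classifying all countable structures. The same construction shows that the criterion of Section \ref{sec:bounded}, which is $\Sigma^1_1$, has optimal complexity.

Finally, in Section \ref{sec:wellfounded}, we build strongly indivisible hypergraphs that do not satisfy this criterion. To each linear order $L$ we effectively assign a $3$-uniform hypergraph that is strongly indivisible exactly when $L$ is a well-order. Together, the two constructions show that strong indivisibility of hypergraphs is neither analytic nor coanalytic. They also show that witnessing partitions need not be hyperarithmetic. We prove that the index set is $\Pi^1_1$ relative to Kleene's $\mathcal{O}$, but we do not determine its exact many-one degree.

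We refer to Ash and Knight \cite{AK} for infinitary logic and computable structures, and to Sacks \cite{Sacks} for hyperarithmetic theory.

\section{The extension property}
\label{sec:extension}

Throughout, $M$ is a countably infinite structure in a countable relational language. We identify a subset of $M$ with the substructure it induces. A \textit{hypergraph} is always $3$-uniform. If $M$ is strongly indivisible, then $M \setminus F \cong M$ for every finite $F$, and by induction, every partition of $M$ into finitely many pieces has a piece isomorphic to $M$.

For finite $A \subseteq M$, let $\Aut(M/A)$ be the group of automorphisms fixing $A$ pointwise. An \textit{$A$-orbit} is an orbit of this group on $M \setminus A$. The \textit{algebraic closure} $\acl(A)$ is the union of $A$ and the finite $A$-orbits. It contains every finite set that is invariant under $\Aut(M/A)$. If $B \subseteq \acl(A)$ is finite, then $\Aut(M/A \cup B)$ has finite index in $\Aut(M/A)$, and so $\acl(B) \subseteq \acl(A)$.

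We say $M$ has \textit{no algebraicity} if $\acl(A) = A$ for all finite $A$. It has \textit{bounded algebraicity} if there is a function $b: \omega \to \omega$ such that $|\acl(A)| \leq b(n)$ whenever $|A| \leq n$. By the Ryll-Nardzewski theorem, every $\omega$-categorical structure has bounded algebraicity, and its $A$-orbits are the sets of realizations of the complete $1$-types over $A$ that are not realized in $A$. We call these types \textit{nontrivial}.

We say $M$ has the \textit{disjoint extension property} if, for all disjoint finite sets $A, B \subseteq M$, every $A$-orbit meets every $B$-orbit. The next proof is the standard one for the random graph \cite{Cam}.

\begin{prop}
\label{prop:easy}
If $M$ has the disjoint extension property, then $M$ is strongly indivisible and has no algebraicity.
\end{prop}

\begin{proof}
If $P$ were a finite $A$-orbit, then $A$ and $P$ would be disjoint finite sets, and $P$ would meet no $P$-orbit. So $M$ has no algebraicity.

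Call $X \subseteq M$ \textit{full} if it meets every $A$-orbit for every finite $A \subseteq X$. If $X$ is full, then the finite partial maps from $M$ to $X$ that extend to automorphisms of $M$ form a back-and-forth system, and hence $X \cong M$. Suppose $M = X_0 \sqcup X_1$ and neither piece is full. For $i < 2$, choose a finite $A_i \subseteq X_i$ and an $A_i$-orbit $P_i$ disjoint from $X_i$. Then $A_0 \cap A_1 = \emptyset$ and $P_0 \cap P_1 = \emptyset$, which is a contradiction.
\end{proof}

\section{Classification under bounded algebraicity}
\label{sec:bounded}

The converse of Proposition \ref{prop:easy} needs some hypothesis, since $(\omega,<)$ is strongly indivisible and rigid. We show that bounded algebraicity is enough.

\begin{thm}
\label{thm:bounded}
A structure with bounded algebraicity is strongly indivisible if and only if it has the disjoint extension property.
\end{thm}

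\begin{cor}
\label{cor:categorical}
An $\omega$-categorical structure is strongly indivisible if and only if any two nontrivial $1$-types over disjoint finite sets have a common realization. In that case it has no algebraicity, and all of its first order reducts are strongly indivisible.
\end{cor}

The last clause of the corollary holds because passing to a reduct can only enlarge orbits.

The obstacle to proving Theorem \ref{thm:bounded} is that a piece $X \cong M$ need not be an elementary substructure. Omitting a type from $X$ therefore does not, on its face, prevent $X$ from being a copy of $M$. Instead, we arrange for each piece to define a set that is finite but too large for the bound on algebraic closure. To control what the pieces define, we replace the existential quantifier by the quantifier $\exists^\infty$, meaning ``there are infinitely many''.

We use one result from finite combinatorics. Its application to colorings in which each color has its own graph follows Aharoni, Holzman, Howard and Spr\"{u}ssel \cite{AHHS}.

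\begin{thm}[Haxell \cite{Haxell}]
\label{thm:Haxell}
Let $d \geq 1$. If the vertices of a finite graph of maximum degree at most $d$ are partitioned into sets of size at least $2d$, then some independent set meets every part.
\end{thm}

By K\"{o}nig's lemma, the same holds for a countable graph partitioned into finite sets.

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
One direction is Proposition \ref{prop:easy}. For the other, assume $M$ is strongly indivisible, and fix a bound $b$ on its algebraic closure.

Let $\mathcal{L}$ be the least class of formulas that contains the atomic formulas, including equalities, and is closed under negation, under countable conjunctions with finitely many free variables, and under $\exists^\infty$. Atomic formulas have rank $0$. Negation preserves rank, conjunction takes the supremum of the ranks, and $\exists^\infty$ adds one. An \textit{$\alpha$-set over $A$} is a subset of $M$ defined by a formula of $\mathcal{L}$ of rank at most $\alpha$ with parameters from the finite set $A$. An \textit{$\mathcal{L}$-set} is an $\alpha$-set for some $\alpha$.

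Call $X \subseteq M$ \textit{$\alpha$-dense} if $X \cap P$ is infinite whenever $\beta < \alpha$ and $P$ is an infinite $\beta$-set over a finite subset of $X$. Induction on formulas gives the following.
\begin{enumerate}
\item[(D)] If $X$ is $\alpha$-dense, then each formula of rank at most $\alpha$ with parameters from $X$ has the same truth value in $X$ as in $M$.
\end{enumerate}
A cofinite set is $\alpha$-dense for all $\alpha$ and is isomorphic to $M$. Hence we also have the following.
\begin{enumerate}
\item[(F)] For each finite $F$, there is an injection $f: M \to M$ with range $M \setminus F$ that preserves all formulas of $\mathcal{L}$.
\end{enumerate}

\begin{lem}
\label{lem:cross}
If $P_0$ and $P_1$ are infinite $\mathcal{L}$-sets over disjoint sets $A_0$ and $A_1$, then $P_0 \cap P_1$ is infinite.
\end{lem}

\begin{proof}
Otherwise, take a counterexample in which $P_i$ is an $\alpha_i$-set over $A_i$ and $(\alpha_0,\alpha_1)$ is lexicographically least. Choose finite sets $F_i \subseteq P_i$ with $|F_i| > b(|A_i|)$ such that $A_0$, $A_1$, $F_0$ and $F_1$ are pairwise disjoint. Put
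\[
X_0 = A_0 \cup F_0 \cup \big( P_1 \setminus (A_1 \cup F_1) \big), \qquad X_1 = M \setminus X_0.
\]
For each $i$, the set $X_i$ contains $A_i \cup F_i$ and all but finitely many points of $P_{1-i}$.

We claim $X_i$ is $\alpha_i$-dense. Let $Q$ be an infinite $\beta$-set over a finite $B \subseteq X_i$, where $\beta < \alpha_i$. Since $B$ is disjoint from $A_{1-i}$, minimality implies that $Q \cap P_{1-i}$ is infinite. Hence so is $Q \cap X_i$.

By (D), the set $P_i \cap X_i$ is definable over $A_i$ in the structure $X_i$. It is finite and has more than $b(|A_i|)$ elements. So neither $X_0$ nor $X_1$ is isomorphic to $M$, which is a contradiction.
\end{proof}

\begin{lem}
\label{lem:finite}
Every finite $\mathcal{L}$-set over $A$ is contained in $A$.
\end{lem}

\begin{proof}
Consider tuples without repeated entries, and group together those that satisfy the same formulas of $\mathcal{L}$. Since $M$ is countable, each resulting class $p$ is defined by a single formula of $\mathcal{L}$. Call a coordinate of $p$ \textit{finite} if, starting from a tuple in $p$, there are only finitely many ways to change that coordinate alone and remain in $p$. This condition is expressible in $\mathcal{L}$, so it does not depend on the starting tuple.

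If the lemma fails, then some class has a finite coordinate. Fix such a class $p$ whose tuples have the least possible length $n$. By (F), $p$ contains a tuple avoiding any given finite set. In particular, $n \geq 2$.

\textit{Case 1. Some coordinate of $p$ is not finite.} After permuting coordinates, write the tuples of $p$ as $(\bar{k},y,x)$, where the coordinate $x$ is finite and the coordinate $y$ is not. Let
\[
Q(\bar{k}) = \{ x : \exists^\infty y \ (\bar{k},y,x) \in p \}.
\]
If $(\bar{k},y,x) \in p$, then $x \in Q(\bar{k})$. In this situation $Q(\bar{k})$ is infinite, since otherwise the class of the shorter tuple $(\bar{k},x)$ would have a finite coordinate.

By (F), there are disjoint tuples $\bar{k}_0$ and $\bar{k}_1$, empty if $n=2$, such that both $Q(\bar{k}_0)$ and $Q(\bar{k}_1)$ are infinite. Let $K$ be the set of their entries, and write $\bar{k}_j$ for $\bar{k}_{j \bmod 2}$. We choose distinct points $x_j \in Q(\bar{k}_j) \setminus K$ by recursion, starting with any such $x_0$. Given $x_j$, the sets
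\[
\{ y : (\bar{k}_j,y,x_j) \in p \} \quad \text{and} \quad Q(\bar{k}_{j+1})
\]
are infinite $\mathcal{L}$-sets over disjoint sets of parameters. By Lemma \ref{lem:cross}, we can choose $x_{j+1}$ in their intersection and outside $K \cup \{x_0, \ldots, x_j\}$.

Because the last coordinate is finite, $x_j \in \acl(K \cup \{x_{j+1}\})$. Therefore $x_0, \ldots, x_m \in \acl(K \cup \{x_m\})$ for every $m$. Taking $m = b(|K|+1)$ gives a contradiction.

\textit{Case 2. Every coordinate of $p$ is finite.} Let $\mathcal{E}$ be the family of $n$-element sets enumerated by tuples in $p$. This family is infinite, but each set of size $n-1$ is contained in only finitely many of its members. Let $k$ be the largest size of a set contained in infinitely many members, so that $0 \leq k \leq n-2$. Put $d = b(n)$ and $r = 2d+1$. The members of $\mathcal{E}$ containing a given set $B$ of size $k+1$ have a finite union, which is invariant under $\Aut(M/B)$. This union therefore has at most $d$ points.

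By (F), there are pairwise disjoint sets $K_0, \ldots, K_{r-1}$ of size $k$ such that each family $\mathcal{E}_i = \{ E \in \mathcal{E} : K_i \subseteq E \}$ is infinite. Each point outside $K_i$ lies in only finitely many members of $\mathcal{E}_i$. Let $\Gamma_i$ be the graph on $M$ that joins distinct points $x,y \notin K_i$ when they lie in a common member of $\mathcal{E}_i$. Then $\Gamma_i$ has maximum degree at most $d$, so $\Gamma = \bigcup_{i<r} \Gamma_i$ is locally finite.

We first find a coloring $c: M \to r$ with the following properties.
\begin{enumerate}
\item[(C1)] For every finite $A$, every infinite $A$-orbit has infinitely many points of each color.
\item[(C2)] For each $i<r$, the set $c^{-1}(i)$ is independent in $\Gamma_i$.
\end{enumerate}
There are only countably many orbits to consider, and balls in $\Gamma$ are finite. So we can recursively choose and color a set $S$, whose points have pairwise $\Gamma$-distance at least $3$, in such a way that (C1) already holds within $S$. Each $v \notin S$ has at most one $\Gamma$-neighbor in $S$. Hence the set $T(v)$ of colors not used on such a neighbor has size at least $2d$. Form a graph on the pairs $(v,i)$ with $v \notin S$ and $i \in T(v)$, joining $(v,i)$ to $(w,i)$ when $v$ and $w$ are adjacent in $\Gamma_i$. Its maximum degree is at most $d$. By Theorem \ref{thm:Haxell}, it has an independent set containing one pair $(v,c(v))$ for each $v \notin S$. This extends $c$ to $M$ and ensures (C2).

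Next, choose pairwise disjoint finite sets $F_0, \ldots, F_{r-1}$ such that $F_i$ is a union of members of $\mathcal{E}_i$ and $|F_i| > d$. We can do so one set at a time, because all but finitely many members of $\mathcal{E}_i$ avoid the sets $K_j$ for $j \neq i$ and the sets $F_j$ for $j<i$. Let $F = \bigcup_{i<r} F_i$, and partition $M$ into the sets
\[
X_i = F_i \cup (c^{-1}(i) \setminus F).
\]
An infinite $\mathcal{L}$-set over $A$ is invariant under $\Aut(M/A)$ and is not contained in the finite set $\acl(A)$. It therefore contains an infinite $A$-orbit. By (C1), each $X_i$ is $\alpha$-dense for all $\alpha$. By (D), the restriction of $p$ to $X_i$ is definable in $X_i$, so the set
\[
U_i = \bigcup \{ E \in \mathcal{E}_i : E \subseteq X_i \}
\]
is invariant under $\Aut(X_i/K_i)$.

If $E \in \mathcal{E}_i$ and $E \subseteq X_i$, then $E \setminus K_i$ contains two points that are adjacent in $\Gamma_i$. By (C2), one of them lies in $F_i \setminus K_i$. So there are only finitely many such $E$, and $U_i$ is finite. On the other hand, $F_i \subseteq U_i$, so $|U_i| > b(n)$. Since $|K_i| \leq n$, no $X_i$ is isomorphic to $M$. This is again a contradiction.
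\end{proof}

By Lemma \ref{lem:finite}, for each formula $\varphi(x_1, \ldots, x_m,y)$ of $\mathcal{L}$, the structure $M$ satisfies
\[
\exists y \, \varphi(\bar{x},y) \ \leftrightarrow \ \Big( \exists^\infty y \, \varphi(\bar{x},y) \vee \bigvee_{i=1}^m \varphi(\bar{x},x_i) \Big).
\]
So every formula of $\mathcal{L}_{\omega_1\omega}$ with finitely many free variables is equivalent in $M$ to a formula of $\mathcal{L}$. By Scott's theorem, each $A$-orbit is definable over $A$ in $\mathcal{L}_{\omega_1\omega}$. It is therefore an $\mathcal{L}$-set over $A$, and it is infinite by Lemma \ref{lem:finite}. Lemma \ref{lem:cross} now gives the disjoint extension property.
\end{proof}

\section{Coding graphs by hypergraphs}
\label{sec:coding}

In a graph, the extension property leaves almost no freedom. It leaves much more in a hypergraph, because it does not constrain two orbits whose parameter sets overlap. We use this to let each vertex carry its own copy of an arbitrary graph.

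\begin{thm}
\label{thm:coding}
There is a Turing operator that takes each pair of graphs $G_0, G_1$ on $\omega$ to a hypergraph $H(G_0,G_1)$ on $\omega$ with no algebraicity, such that the following hold.
\begin{enumerate}
\item[(1)] $H(G_0,G_1)$ is strongly indivisible if and only if $G_0 \cong G_1$.
\item[(2)] $H(G_0,G_0) \cong H(G_1,G_1)$ if and only if $G_0 \cong G_1$.
\end{enumerate}
\end{thm}

Isomorphism of countable graphs is \textit{Borel complete}, meaning that isomorphism of countable structures in any countable language is Borel reducible to it. As a set of pairs, it is complete analytic \cite{FS}. Isomorphism of computable graphs is $\Sigma^1_1$-complete \cite{GK}. We obtain the following.

\begin{cor}
\label{cor:coding}
Isomorphism of strongly indivisible hypergraphs is Borel complete. The set of indices of computable hypergraphs that are strongly indivisible and have bounded algebraicity is $\Sigma^1_1$-complete.
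\end{cor}

\begin{proof}
Theorem \ref{thm:coding} gives both reductions. By Proposition \ref{prop:easy} and Theorem \ref{thm:bounded}, the index set in question is that of the disjoint extension property. This property says that for all disjoint finite $A,B$ and all $x \notin A$ and $y \notin B$, there are $g \in \Aut(M/A)$ and $h \in \Aut(M/B)$ with $g(x) = h(y)$. It is therefore $\Sigma^1_1$.
\end{proof}

The idea of the construction is to label pairs generically and to decide whether a triple is an edge from the labels on its three pairs. This way of producing hypergraphs is familiar in extremal combinatorics (see Reiher \cite{Reiher}), and the strong indivisibility of generic labelings is essentially the observation of \cite{BD}. What we need is a rule from which the coded graph can be recovered.

\begin{proof}[Proof of Theorem \ref{thm:coding}]
Let $m \in \{1,2\}$, and let $A^i$ for $i<m$ be countably infinite graphs without isolated vertices. A \textit{marking} for these graphs consists of a countable set $V = \bigsqcup_{i<m} V_i$ and a partial function $c$ on ordered pairs of distinct elements of $V$. Writing $A_x = A^i$ for $x \in V_i$, we require that $c(x,y) \in A_x$ when it is defined, and that at most one of $c(x,y)$ and $c(y,x)$ is defined. If neither is defined, the pair $\{x,y\}$ is \textit{blank}.

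A \textit{request} over a finite set $F \subseteq V$ describes a new vertex $z$. It specifies an index $i<m$ and, for each $y \in F$, one of the following: that $\{y,z\}$ is blank, a value in $A_y$ for $c(y,z)$, or a value in $A^i$ for $c(z,y)$. The marking is \textit{generic} if every request is met by a vertex of $V_i \setminus F$. By enlarging $F$, we see that every request is then met infinitely often.

Meeting the requests one at a time produces a generic marking on $\omega$, uniformly computably in the graphs. By back-and-forth, any two generic markings for the same graphs are isomorphic, by a map preserving the sets $V_i$ and the values of $c$. For the same reason, two vertices meeting the same request over $F$ are conjugate under an automorphism fixing $F$ pointwise.

The \textit{hypergraph of a marking} has vertex set $V$. A triple is an edge if it can be listed as $x,y,z$ so that
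\[
c(x,y) \text{ and } c(x,z) \text{ are defined and adjacent in } A_x, \text{ and } \{y,z\} \text{ is blank.}
\]
We call $x$ the \textit{apex} of this edge. Automorphisms of the marking preserve the hypergraph. So, for a generic marking, each $F$-orbit of the hypergraph contains all vertices meeting some request over $F$. In particular, the hypergraph has no algebraicity. If $m=1$, then requests over disjoint sets combine into a single request. In that case the hypergraph has the disjoint extension property, and is strongly indivisible. We denote it by $\mathcal{H}(A^0)$.

To recover $A_x$, we use the \textit{link} $L_x$. This is the graph on $V \setminus \{x\}$ in which $y$ and $z$ are adjacent when $\{x,y,z\}$ is an edge. For a vertex $v$ of any graph $\Gamma$, let $D_\Gamma(v)$ be the set of vertices, possibly including $v$, that have a common neighbor with $v$. Let $\Gamma^\flat$ be the quotient of $\Gamma$ by the relation $D_\Gamma(v) = D_\Gamma(w)$, in which two classes are adjacent if some of their members are adjacent.

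\begin{lem}
\label{lem:link}
Let $x$ be a vertex of a generic marking, and let $B = A_x \sqcup K_2$. If $D_B$ is injective, then $L_x^\flat \cong B$.
\end{lem}

\begin{proof}
Let $s$ and $t$ be the vertices of $K_2$. Define $\pi: L_x \to B$ by
\[
\pi(y) = \begin{cases}
c(x,y) & \text{if } c(x,y) \text{ is defined,} \\
s & \text{if } c(y,x) \text{ is defined,} \\
t & \text{if } \{x,y\} \text{ is blank.}
\end{cases}
\]
By genericity, $\pi$ is onto. It is also a homomorphism. Indeed, if an edge $\{x,y,z\}$ has apex $x$, then $\pi(y)$ and $\pi(z)$ are adjacent in $A_x$. If it has apex $y$, then $\pi(y) = s$ and $\pi(z) = t$, and the case of apex $z$ is symmetric.

Now let $y,y' \in L_x$, not necessarily distinct, and let $a \in B$ be adjacent to both $\pi(y)$ and $\pi(y')$. We claim that $y$ and $y'$ have a common neighbor $z$ with $\pi(z) = a$. It suffices to meet one of the following requests over $\{x,y,y'\}$.
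\begin{itemize}
\item If $a \in A_x$, ask that $c(x,z) = a$ and that $\{y,z\}$ and $\{y',z\}$ are blank.
\item If $a = t$, then $c(y,x)$ and $c(y',x)$ are defined. Ask that $\{x,z\}$ is blank, that $c(y,z)$ is a neighbor of $c(y,x)$, and that $c(y',z)$ is a neighbor of $c(y',x)$.
\item If $a = s$, then $\{x,y\}$ and $\{x,y'\}$ are blank. Fix adjacent $u,v \in A^0$, and ask that $z \in V_0$, $c(z,x) = u$ and $c(z,y) = c(z,y') = v$.
\end{itemize}

It follows that $D_{L_x}(y) = \pi^{-1}(D_B(\pi(y)))$. Since $\pi$ is onto and $D_B$ is injective, the vertices of $L_x^\flat$ are the fibers of $\pi$. Adjacent fibers have adjacent images because $\pi$ is a homomorphism, and the converse is the claim with $y = y'$.
\end{proof}

Given a graph $G$ on $\omega$, add one vertex adjacent to all the others, and call the result $\widehat{G}$. For each $v \in \widehat{G}$, add new vertices $v'$ and $v''$ with edges $vv'$ and $v'v''$. Call the resulting graph $G^+$.

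\begin{lem}
\label{lem:plus}
Let $B = G^+ \sqcup K_2$. Then $D_B$ is injective, and the isomorphism type of $B$ determines that of $G$.
\end{lem}

\begin{proof}
Each vertex $u$ of $K_2$ has $D_B(u) = \{u\}$, and the other values of $D_B$ are subsets of $G^+$. For $v \in \widehat{G}$, let $N(v) \neq \emptyset$ be its set of neighbors in $\widehat{G}$. Then
\begin{align*}
D_B(v'') &= \{v,v''\}, \\
D_B(v') &= \{v'\} \cup N(v), \\
D_B(v) &= \{v''\} \cup \{w' : w \in N(v)\} \cup D_{\widehat{G}}(v).
\end{align*}
The three forms are distinguished by the presence of primed and doubly primed vertices. The first and third determine $v$ through their unique doubly primed element, and the second through its unique primed element. So $D_B$ is injective.

To recover $\widehat{G}$ from $B$, delete the component with two vertices, and then delete the vertices of degree one together with their neighbors. To recover $G$, delete a vertex of $\widehat{G}$ adjacent to all others. The choice does not matter, because any two such vertices are exchanged by an automorphism.
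\end{proof}

Let $H(G_0,G_1)$ be the hypergraph of the generic marking on $\omega$ constructed for $A^0 = G_0^+$ and $A^1 = G_1^+$. By Lemmas \ref{lem:link} and \ref{lem:plus}, the link of each $x \in V_i$ determines $G_i$ up to isomorphism. This proves the forward direction of (2).

Suppose $G_0 \cong G_1$, and let $h: G_1^+ \to G_0^+$ be an isomorphism. Replace $c(x,y)$ by $h(c(x,y))$ for every $x \in V_1$, and forget the partition of $V$. The result is a generic marking for the single graph $G_0^+$, and its hypergraph is unchanged. Hence $H(G_0,G_1) \cong \mathcal{H}(G_0^+)$, which is strongly indivisible. Symmetrically, $H(G_0,G_1) \cong \mathcal{H}(G_1^+)$. Since $H(G_i,G_i) \cong \mathcal{H}(G_i^+)$, this also completes the proof of (2).

Suppose instead that $G_0 \not\cong G_1$. The marking restricts to a generic marking on each $V_i$, so $V_i$ induces $\mathcal{H}(G_i^+)$. Every link in this piece determines $G_i$, whereas the links in $H(G_0,G_1)$ determine two nonisomorphic graphs. So neither $V_0$ nor $V_1$ is isomorphic to $H(G_0,G_1)$. This proves (1).
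\end{proof}

\section{Well-foundedness aspects}
\label{sec:wellfounded}

For tournaments and orders, the ordinals $\omega^\alpha$ give strongly indivisible structures that are not described by an extension property. Graphs have no such examples, and one might expect the symmetry of the edge relation to exclude them for hypergraphs too. The next theorem shows that it does not.

\begin{thm}
\label{thm:order}
There is a Turing operator that takes each linear order $L$ on $\omega$ to a hypergraph $H_L$ on $\omega$, such that $H_L$ is strongly indivisible if and only if $L$ is a well-order.
\end{thm}

Before giving the proof, we record two consequences.

\begin{cor}
\label{cor:neither}
The class of strongly indivisible hypergraphs on $\omega$ is neither analytic nor coanalytic. The index set of its computable members is both $\Sigma^1_1$-hard and $\Pi^1_1$-hard.
\end{cor}

\begin{proof}
Theorems \ref{thm:coding} and \ref{thm:order} reduce graph isomorphism and well-orderedness to this class. The reductions are Turing operators, so they are continuous and act computably on indices.
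\end{proof}

\begin{cor}
\label{cor:hyp}
There is a computable hypergraph $H$ that is not strongly indivisible, although every hyperarithmetic partition $H = X_0 \sqcup X_1$ has a piece isomorphic to $H$.
\end{cor}

\begin{proof}
By Kleene's theorem, $\Sigma^1_1$ relations are closed under universal quantification over hyperarithmetic sets \cite{Sacks}. So the indices of computable linear orders $L$ for which every hyperarithmetic partition of $H_L$ has a piece isomorphic to $H_L$ form a $\Sigma^1_1$ set. This set contains all indices of well-orders. Since those do not form a $\Sigma^1_1$ set, it also contains an index of an ill-founded order $L$. Take $H = H_L$.
\end{proof}

Our construction is modeled on the random acyclic oriented graph of \cite{DLST}, in which each vertex chooses a finite set of earlier vertices. We make two changes. First, the vertices making the same choice are arranged in a long order, and later vertices may choose intervals of that order. Second, each choice is attached to an earlier vertex, so that demands coming from the two pieces of a partition never conflict. The orders are not among the relations of the hypergraph. This lets us merge and reorder them when passing to a piece.

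\begin{proof}[Proof of Theorem \ref{thm:order}]
Let $\Theta$ be the set of finitely supported functions from $1+L+1$ to $\omega$, compared at the greatest point where they differ. Then $\Theta$ has a least element, and each element has an immediate successor. If $L$ is a well-order, then $\Theta \cong \omega^\alpha$ for some countable $\alpha \geq 1$. If $L$ has a descending sequence $\ell_0 > \ell_1 > \cdots$, then the nonzero $\{0,1\}$-valued elements of $\Theta$ supported on this sequence are ordered like the dyadic rationals in $(0,1)$. They are bounded by any function that is nonzero at the top point. In this case, a bounded interval of $\Theta$ contains a copy of $\mathbb{Q}$.

Suppose a set $V$ is partitioned into \textit{classes}, each carrying an order of type $\Theta$. A subset of $V$ is \textit{basic} if it is a finite union of intervals $[y,z)$, each with both endpoints in one class. Finite sets are basic, and the basic sets are closed under union, intersection and difference. A \textit{datum} is a function $d$ from a finite subset of $V$ to the basic sets. Its \textit{support} is the union of its domain and all of its values.

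A \textit{system} is a countable set $V$ partitioned in this way, together with a bijection $C \mapsto d_C$ from the classes onto the data, such that the relation
\[
C' \prec C \iff C' \text{ meets the support of } d_C
\]
is well-founded. For $y \in C$, we also write $d_y$ for $d_C$. Each class has finitely many $\prec$-predecessors, so its rank $\rho(C)$ is finite.

To build a system, start from the empty set. At each of $\omega$ many stages, add one new class for each datum over the current set that does not yet have a class. Each basic set has a unique expression as a union of nonempty intervals that neither overlap nor abut, so equality of data is decidable from $L$. The construction therefore gives a system on $\omega$, uniformly computably in $L$.

Call a pair $\{x,y\}$ a \textit{key} if $x \in \dom d_y$ or $y \in \dom d_x$. By well-foundedness, at most one of these holds. The \textit{value} of the key is $d_y(x)$ in the first case and $d_x(y)$ in the second. In the \textit{hypergraph of the system}, a triple is an edge if exactly one of its three pairs is a key and the remaining vertex belongs to the value of that key. Let $H_L$ be the hypergraph of the system $V$ built above.

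\begin{lem}
\label{lem:unique}
If $L$ is a well-order, then any two systems are isomorphic.
\end{lem}

\begin{proof}
Given systems $U$ and $W$, let $U^n$ and $W^n$ be the unions of their classes of rank less than $n$. The classes in $U^{n+1}$ are exactly those whose data have support in $U^n$, and likewise for $W$. Suppose $f_n: U^n \to W^n$ is a bijection preserving classes, orders and data, starting with $f_0 = \emptyset$. It induces a bijection $d \mapsto f_n(d)$ from the data supported in $U^n$ to those supported in $W^n$. On the class with datum $d$, let $f_{n+1}$ be the order isomorphism onto the class with datum $f_n(d)$. Since well-orders are rigid, $f_{n+1}$ extends $f_n$. The union of these maps is an isomorphism.
\end{proof}

For $X \subseteq V$, an \textit{$X$-datum} is a function from a finite subset of $X$ to the family of sets $J \cap X$ with $J$ basic. Each datum $d$ restricts to an $X$-datum $d|X$, which has domain $X \cap \dom d$ and sends $x$ to $d(x) \cap X$. Call $X$ \textit{rich} if for every $X$-datum $e$ there is a class $C$ such that $d_C|X = e$ and $C \cap X$ has order type $\Theta$.

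\begin{lem}
\label{lem:richside}
If $L$ is a well-order and $V = X_0 \sqcup X_1$, then $X_0$ or $X_1$ is rich.
\end{lem}

\begin{proof}
Suppose that for each $i<2$, the $X_i$-datum $e_i$ witnesses that $X_i$ is not rich. The domains of $e_0$ and $e_1$ are disjoint. So there is a datum $d$ with domain $\dom e_0 \cup \dom e_1$ such that $d|X_i = e_i$ for both $i$. Let $C$ be its class. Since $\omega^\alpha$ is strongly indivisible (see \cite{BCD}), one of the sets $C \cap X_i$ has order type $\Theta$. This contradicts the choice of $e_i$.
\end{proof}

\begin{lem}
\label{lem:richcopy}
If $L$ is a well-order and $X$ is rich, then $X$ induces a copy of $H_L$.
\end{lem}

\begin{proof}
We make $X$ into a system. Its classes will be the sets
\[
X_e = \{ y \in X : d_y|X = e \},
\]
where $e$ ranges over the $X$-data. These sets partition $X$.

Since $\Theta$ is a countable limit ordinal, we can cut each class $C$ of $V$ into an $\omega$-sequence of consecutive bounded intervals. Call the intersections of these intervals with $X$ the \textit{segments} of $C$. Fix $e$, and list the segments of all classes $C$ with $d_C|X = e$ in a single sequence $P_0, P_1, \ldots$, keeping the segments of each $C$ in their original order. Order $X_e$ as $P_0 + P_1 + \cdots$.

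Each segment has order type less than $\Theta$, and the ordinals less than $\Theta$ are closed under addition. So $X_e$ has order type at most $\Theta$. By richness, it has a suborder $C \cap X$ of type $\Theta$. Hence its order type is exactly $\Theta$.

Next we identify the basic sets for these new classes. An interval $[y,z)$ of an old or a new class meets finitely many segments, and meets each of them in a convex set. Conversely, consider a convex subset of a segment. It is bounded in both its old and its new class, and both are well-ordered. So it is an interval $[y,z)$ of the new class, and it is also the intersection of $X$ with such an interval of the old class. Thus the new basic sets are exactly the sets $J \cap X$ with $J$ basic in $V$, since both families consist of the finite unions of convex subsets of segments. In particular, the new data are exactly the $X$-data. Assign the datum $e$ to the class $X_e$.

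To check well-foundedness, let $\sigma(e)$ be the least value of $\rho(C)$ among the classes $C$ with $d_C|X = e$, and choose $C$ attaining this value. Suppose $z \in X_{e'}$ lies in the support of $e$. Then $z$ lies in the support of $d_C$, so the old class $C'$ of $z$ satisfies $C' \prec C$. Since $d_{C'}|X = e'$, we have $\sigma(e') \leq \rho(C') < \sigma(e)$.

Therefore $X$ is a system. Its keys are the keys of $V$ that are contained in $X$, and their values are the old values intersected with $X$. So its hypergraph is the one that $H_L$ induces on $X$. Now apply Lemma \ref{lem:unique}.
\end{proof}

By Lemmas \ref{lem:richside} and \ref{lem:richcopy}, $H_L$ is strongly indivisible when $L$ is a well-order. It remains to prove the converse.

\begin{lem}
\label{lem:illfounded}
If $L$ is not a well-order, then $H_L$ is not strongly indivisible.
\end{lem}

\begin{proof}
For distinct vertices $s,t$ of a hypergraph, let $N(s,t)$ be the set of $z$ such that $\{s,t,z\}$ is an edge. Let $\mathcal{A}(s,t)$ be the family of all sets $N(s,t) \cap N(u,v)$ with $u \neq v$, ordered by inclusion. In a countable hypergraph, only countably many partial orders occur as $\mathcal{A}(s,t)$, up to isomorphism.

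Let $C_0$ be the class with the empty datum. It contains no keys, and hence no edges. Choose $x \in C_0$ such that $I = [\min C_0, x)$ contains a copy of $\mathbb{Q}$. For each basic $J \subseteq I$, choose a vertex $y_J$ whose datum has domain $\{x\}$ and sends $x$ to $J$. Note that $x, y_J \notin I$. For $z \in I$, neither $\{x,z\}$ nor $\{y_J,z\}$ is a key. Therefore $N(x,y_J) = J$ in $H_L$.

On the other hand, $N(u,v) \cap I$ is basic for all distinct $u,v$. To see this, let $z \in I$ lie outside the finite set $\{u,v\} \cup \dom d_u \cup \dom d_v$. Neither $\{u,z\}$ nor $\{v,z\}$ is a key. So $z \in N(u,v)$ if and only if $\{u,v\}$ is a key whose value contains $z$. Thus $N(u,v) \cap I$ differs from a basic set in finitely many points.

For each countable ordinal $\beta \geq 1$, choose $W_\beta \subseteq I$ of order type $\omega^\beta$, and let $X_\beta = V \setminus (I \setminus W_\beta)$. By the last two paragraphs, the hypergraph induced on $X_\beta$ satisfies
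\[
\mathcal{A}(x,y_I) = \{ J \cap W_\beta : J \subseteq I \text{ is basic} \}.
\]
This is the Boolean algebra of finite unions of convex subsets of $W_\beta$. Its Stone space is $\omega^\beta+1$. These spaces have distinct Cantor--Bendixson ranks, so the algebras are pairwise nonisomorphic. There are uncountably many of them, and so $X_\beta \not\cong H_L$ for some $\beta$. The complement of $X_\beta$ lies in $I$ and has no edges, so it is not isomorphic to $H_L$ either.
\end{proof}

Both directions of Theorem \ref{thm:order} are now established.
\end{proof}

We close with an upper bound to set against Corollary \ref{cor:neither}. Although strong indivisibility is neither $\Sigma^1_1$ nor $\Pi^1_1$, it is simpler than its $\Pi^1_2$ definition suggests.

\begin{prop}
\label{prop:upper}
The set of indices of strongly indivisible computable structures is $\Pi^1_1$ relative to $\mathcal{O}$. In particular, it is $\Delta^1_2$.
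\end{prop}

\begin{proof}
Let $M$ be computable and let $X \subseteq M$. Let $\mathcal{F}_X$ be the set of pairs $(\bar{a},\bar{c})$ such that $\bar{a}$ in $M$ and $\bar{c}$ in $X$ satisfy the same computable infinitary formulas. The codes for these formulas form a $\Pi^1_1$ set, on which satisfaction is uniformly $\Delta^1_1$. So $\mathcal{F}_X$ is $\Delta^1_1$ in $X \oplus \mathcal{O}$, uniformly in $X$ and in an index for $M$.

By a theorem of Nadel \cite{Nadel} (see also \cite{AK}), two tuples in a computable structure that satisfy the same computable infinitary formulas are conjugate under an automorphism. Hence, if $X \cong M$, then $\mathcal{F}_X$ contains the pair of empty tuples and has the back-and-forth property. Conversely, these two conditions imply $X \cong M$. They are arithmetical in $X \oplus \mathcal{F}_X$, so the relation $X \cong M$ is $\Pi^1_1$ relative to $\mathcal{O}$. Quantifying universally over partitions preserves this bound.
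\end{proof}

\end{document}
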